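\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\A}{\mathbf{A}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\s}{\succcurlyeq}
\newcommand{\ns}{\not\succcurlyeq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\pat}[1]{\mathsf{#1}}
\newcommand{\im}{\operatorname{im}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Cautious Preferences without\\ Completeness or Transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent compares imprecise descriptions, which form a distributive lattice. She weakly prefers $a$ to $b$ when each outcome fitting $a$ is at least as good as some outcome fitting $b$. Piermont and Pivato characterized this rule for weak orders. We characterize it for arbitrary binary relations, and determine when the hidden preference over outcomes can be chosen in each of ten standard classes. Given reflexivity, every requirement that excludes preference cycles of length at most four has a finite axiomatization in terms of descriptions. At length five this fails. Minimal representations exist without any further axiom. For finite lattices we find the least number of outcomes that explains a given preference, and its exact worst case in each of the ten classes.

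\medskip
\noindent{\bf JEL class:} D01, D81
\end{abstract}

\section{Introduction}

A clause in a contract can be fulfilled in many ways, and a wary signatory judges it by the least favorable of them. She may nevertheless be unable to arrange these ways on a single scale. One performance is late and another is defective, and she cannot say which is worse. If she ignores small differences, her indifference is intransitive. If the signatory is a committee, even its strict preference may cycle. An analyst who sees only comparisons between clauses will want to know which of these features he can detect, and how many unobserved outcomes he must posit.

Piermont and Pivato \cite{PP} supply the framework for these questions. The data are a lattice $\A$ of descriptions and a relation $\s$ on it. A \emph{representation} $\langle X,\sigma,\s^*\rangle$ consists of a set of outcomes $X$, a lattice homomorphism $\sigma:\A\to2^X$ and a relation $\s^*$ on $X$ such that
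\begin{equation}\label{rep}\tag{$\dag$}
a\s b\quad\Longleftrightarrow\quad \forall x\in\sigma(a)\ \ \exists y\in\sigma(b):\ x\s^*y .
\end{equation}
Their main theorem assumes that $\s$ is a weak order, and gives two axioms equivalent to the existence of a representation by a weak order. Their outcomes are prime filters of $\A$, so each outcome is determined by the descriptions it satisfies.

We remove the ordering assumption. Three axioms characterize \eqref{rep} among all binary relations, and one outcome space serves for all the usual grades of rationality. Reflexivity, completeness and the property of being a preorder can be carried from descriptions to outcomes unchanged. Other properties cannot: a semiorder on descriptions may have a representation, but none by a semiorder. The second axiom of \cite{PP} turns out to single out, among complete representable relations, those generated by interval orders. We also locate the point at which characterizations of this kind stop. They exist for all conditions that exclude cycles of length at most four from a reflexive relation, and they do not exist for a certain cycle of length five.

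The price of this generality is that several outcomes may have to satisfy exactly the same descriptions. We determine when this happens and how many outcomes are needed. On a Boolean algebra with $n$ atoms, a weak order needs at most $n$ outcomes, whereas the exact worst case for a preorder is $n\binom{n-1}{\lfloor (n-1)/2\rfloor}$.

Formula \eqref{rep} also has a history in logic, going back to Lewis \cite{Lewis}. After \cite{PP}, the work closest to ours is that of Halpern \cite{Halpern}. He observes that our first two axioms are necessary when $\s^*$ is a preorder, and proves representation theorems on finite algebras for total preorders and strict partial orders. He leaves open how many outcomes the latter require; Corollary~\ref{cor} gives the answer. The device of labeled copies of an outcome appears in Kraus, Lehmann and Magidor \cite{KLM}, and our maximal pairs are modeled on those of Urquhart \cite{Urq}. On a finite power set, the preorders satisfying our axioms correspond to closure operators, so that special case of Theorem~\ref{main} is essentially known from the theory of menus \cite{Kreps,NP}. In that theory, \cite{DKS} relates possibly intransitive rankings to choice functions, and \cite{HE} counts the weak orders needed to generate a closure operator. More recently, Kozicki and Kavvos \cite{KK} characterize relations of the form \eqref{rep} between full power sets, where every outcome has its own description. Chang \cite{Chang} asks which rules carry order properties from outcomes to sets; our concern is the opposite direction.

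Section~\ref{S:rep} contains the axioms and the main results. Section~\ref{S:dual} constructs the outcome space behind them and compares it with the spectrum of $\A$. The proofs are collected in Section~\ref{S:proofs}.

\section{Representation Theorems and Discussion}\label{S:rep}

\subsection{Notation}

Throughout, $(\A,\lor,\land,\0,\1)$ is a bounded distributive lattice with order $\sq$, and homomorphisms preserve $\0$ and $\1$. For any binary relation $\s$, let $\succ$ be its asymmetric part, and write
\[
x\rhd y\quad\text{for}\quad y\ns x .
\]
Completeness includes reflexivity. For a complete relation, $\rhd$ and $\succ$ coincide.

A \emph{pattern} is a word $\pi=\pi_1\cdots\pi_k$ in the letters $\pat P$ and $\pat R$ that contains at least one $\pat P$. Indices are read modulo $k$, and patterns that differ by a rotation are identified. A \emph{$\pi$-cycle} is a list $x_1,\dots,x_k$, with repetitions allowed, such that $x_i\s x_{i+1}$ when $\pi_i=\pat R$ and $x_i\rhd x_{i+1}$ when $\pi_i=\pat P$. A relation \emph{avoids} $\pi$ if it has no $\pi$-cycle.

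Thus reflexivity, completeness and transitivity mean avoiding $\pat P$, $\pat{PP}$ and $\pat{PRR}$, respectively. A \emph{preorder} is reflexive and transitive, and a \emph{weak order} is a complete preorder. A complete relation is \emph{acyclic} if it avoids every $\pat P^k$, and \emph{quasi-transitive} if it avoids $\pat{PPR}$. It is an \emph{interval order} if it avoids $\pat{PRPR}$, and a \emph{semiorder} if it avoids both $\pat{PRPR}$ and $\pat{PPRR}$. Finally, put
\[
w(k)=\binom{k}{\lfloor k/2\rfloor}.
\]

\subsection{Model}

The primitive is an arbitrary binary relation $\s$ on $\A$. We call it \emph{cautious} if it satisfies the following three axioms, in which all variables range over $\A$.

\begin{axiom}\label{A1}
If $a'\sq a$, $a\s b$ and $b\sq b'$, then $a'\s b'$.
\end{axiom}

A comparison survives when the better description is tightened or the worse one is loosened.

\begin{axiom}\label{A2}
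We have $\0\s\0$. If $a\s b$ and $a'\s b$, then $a\lor a'\s b$.
\end{axiom}

A guarantee that holds in each of two cases still holds when the agent does not know which case obtains.

\begin{axiom}\label{A3}
If $a\s b\lor c$ and $c\s\0$, then $a\s b$.
\end{axiom}

The comparison $c\s\0$ reveals that the agent considers $c$ impossible. Allowing an impossible case cannot make $b$ worse.

Three further conditions will be used to distinguish among cautious relations:
\begin{align}
a\s b\lor c\ \text{ and }\ c\s b\quad&\Longrightarrow\quad a\s b,\tag{T}\label{T}\\
a\succ b\ \text{ and }\ b\succ c\quad&\Longrightarrow\quad a\lor b\succ c,\tag{Q}\label{Q}\\
a\succ c\ \text{ and }\ b\succ c\quad&\Longrightarrow\quad a\lor b\succ c.\tag{I}\label{I}
\end{align}

\begin{theorem}\label{main}
Fix a row of the following table. A binary relation $\s$ on $\A$ has a representation with $\s^*$ in the stated class if and only if it is cautious and satisfies the stated condition.
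\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlll}
\hline
&Class of $\s^*$&Condition on $\s$&Outcomes (Theorem~\ref{size})\\
\hline
1&arbitrary&none&$n\,w(n)$\\
2&transitive&\eqref{T}&$n\,w(n)$\\
3&reflexive&reflexive&$n\,w(n-1)$\\
4&preorder&preorder&$n\,w(n-1)$\\
5&complete&complete&$w(0)+\dots+w(n-1)$\\
6&complete, acyclic&complete, acyclic&$w(0)+\dots+w(n-1)$\\
7&complete, quasi-transitive&complete, \eqref{Q}&$2w(n-2)+2\lfloor\frac{n-1}2\rfloor$\\
8&interval order&complete, \eqref{I}&$n$\\
9&semiorder&semiorder, \eqref{I}&$n$\\
10&weak order&weak order&$n$\\
\hline
\end{tabular}
\end{center}

Row 10 is Theorem 1 of \cite{PP}. The axioms used there are \eqref{I} and the requirement that $a\sq b$ imply $a\s b$. For a preorder, that requirement is equivalent to Axiom~\ref{A1}. Moreover, for a preorder Axiom~\ref{A2} implies \eqref{T}, since $c\s b$ gives $b\lor c\s b$; and \eqref{T} with Axiom~\ref{A1} implies Axiom~\ref{A3}. For a weak order, Axiom~\ref{A2} is equivalent to \eqref{I}. In one direction, we may assume $a\s b$ in \eqref{I}, and then $a\lor b\s b\succ c$. In the other, if $a,a'\s b\succ a\lor a'$, then \eqref{I} gives the contradiction $a\lor a'\succ a\lor a'$.

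Without transitivity, Axiom~\ref{A2} no longer implies \eqref{I}.

\begin{example}\label{ex}
Let $\A$ be the power set of $\{p,q,r\}$. Give utility $4$ to $\varnothing$, utility $2$ to $\{q\}$ and $\{r\}$, utility $1$ to $\{q,r\}$, and utility $0$ to every set containing $p$. Let $a\s b$ unless the utility of $b$ exceeds that of $a$ by more than $1$. This is a cautious semiorder. Both $\{q\}$ and $\{r\}$ are strictly preferred to $\{p\}$, but their union is not. Hence no interval order on outcomes generates it. Any explanation needs two kinds of $p$-outcome, one worse than all $q$-outcomes and the other worse than all $r$-outcomes.
\end{example}

The table suggests that every requirement expressed by finitely many patterns might have a similar characterization. For a set $\Pi$ of patterns, let $\mathcal K(\Pi)$ be the class of pairs $(\A,\s)$ having a representation in which $\s^*$ avoids every member of $\Pi$. We regard these pairs as structures for the language $(\lor,\land,\0,\1,\s)$. A \emph{$\pi$-configuration} is a list $(a_1,b_1),\dots,(a_k,b_k)$ of pairs of descriptions such that, for each $i$,
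\[
a_i\ns b_i,\qquad a_i\s b_i\lor a_{i+1}\ \text{ if }\pi_i=\pat R,\qquad a_i\sq b_{i+1}\ \text{ if }\pi_i=\pat P .
\]
The absence of $\pi$-configurations is a single universal axiom.

\begin{theorem}\label{patterns}
Let $\Pi$ be a set of patterns.
\begin{enumerate}
\item Suppose that no member of $\Pi$ has two cyclically consecutive $\pat R$'s, or that $\Pi$ contains $\pat{PRPR}$ or $\pat{PPRR}$. Then $(\A,\s)\in\mathcal K(\Pi)$ if and only if $\s$ is cautious and has no $\pi$-configuration for any $\pi\in\Pi$.
\item If $\pat P\in\Pi$ and all members of $\Pi$ have length at most four, then $\mathcal K(\Pi)$ is defined by finitely many universal axioms.
\item If $\pat{PPPRR}\in\Pi\subseteq\{\pat P,\pat{PP},\pat{PPR},\pat{PPPRR}\}$, then $\mathcal K(\Pi)$ is not defined by any finite set of first-order axioms.
\end{enumerate}
\end{theorem}

For a complete relation, avoiding $\pat{PPPRR}$ means that whenever $x_1\succ x_2\succ x_3\succ x_4$, every outcome is worse than $x_1$ or better than $x_4$. The same requirement for chains of three is one of the two semiorder axioms, and is covered by (a). Thus the length in (b) is best possible. We do not classify all sets of longer patterns.

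We turn to the economy of a representation. Following \cite{PP}, call $\langle X,\sigma,\s^*\rangle$ \emph{minimal} if, for the homomorphism $\hat\sigma$ of any other representation, there is a surjective homomorphism $h:\im\hat\sigma\to\im\sigma$ with $\sigma=h\circ\hat\sigma$. Here the other representation may be of any class.

\begin{theorem}\label{minimal}
In every row of Theorem~\ref{main}, the representation can be chosen minimal. The lattice $\im\sigma$ of a minimal representation is unique up to isomorphism.
\end{theorem}

For weak orders, Theorem 2 of \cite{PP} obtains minimality under a third axiom. That axiom is therefore unnecessary. It is also restrictive: it fails for the chain $\0\sqsubset m\sqsubset\1$ with $\0\succ m\succ\1$.

When $\A$ is finite we can count the outcomes themselves. Call $(p,b)$ \emph{critical} if $p\ns b$, while $p'\s b$ for all $p'\sqsubset p$ and $p\s b'$ for all $b'\sqsupset b$.\footnote{For a closure operator on a finite set, $b$ is then a copoint attached at $p$, in the terminology of \cite{EJ}.} Let $E$ be the set of critical pairs. Let $E'$ be the set of descriptions $q$ that are minimal subject to $q\not\sq b$ for some $(p,b)\in E$, but are not the first coordinate of any critical pair.

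\begin{theorem}\label{size}
\leavevmode
\begin{enumerate}
\item Let $\A$ be finite and $\s$ cautious. The least number of outcomes in a representation is $|E|+|E'|$. If $\s$ satisfies the condition of a row other than row 2, this minimum is attained in the class of that row. If $\A$ is Boolean, then $E'=\varnothing$ and row 2 is no exception.
\item Let $\A$ have $n\ge2$ join-irreducible elements and be finite. In each row of Theorem~\ref{main}, the number of outcomes in the last column suffices. For each row and each $n$, some relation on the Boolean algebra with $n$ atoms belongs to that row and needs exactly that many.
\end{enumerate}
\end{theorem}

The same count applies to Halpern's problem. Let $\gg$ be an irreflexive relation on an algebra of subsets of a finite set $\Omega$, with $U\gg\varnothing$ for all $U\neq\varnothing$. Assume that it is \emph{orderly} ($U'\supseteq U\gg V\supseteq V'$ implies $U'\gg V'$) and \emph{qualitative} ($U\cup V\gg V'$ and $U\cup V'\gg V$ imply $U\gg V\cup V'$).

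\begin{corollary}\label{cor}
If the algebra has $n$ atoms, each with at least $w(n-1)$ elements, then there is a strict partial order $>$ on $\Omega$ such that $U\gg V$ if and only if $U\ne\varnothing$ and each $v\in V$ has some $u\in U$ with $u>v$. The number $w(n-1)$ cannot be lowered.
\end{corollary}

The corresponding requirement in \cite[Theorem 2.10(b)]{Halpern} grows faster than exponentially in $n$.

\begin{remark}\label{nondist}
Distributivity can also be moved from the lattice to the preference. Call $a$ and $a'$ \emph{interchangeable} if $a\s c\Leftrightarrow a'\s c$ and $c\s a\Leftrightarrow c\s a'$ for all $c$. Theorems~\ref{main} and~\ref{minimal} hold for every bounded lattice once we add the axiom that $f\lor(c\land(d\lor e))$ and $f\lor(c\land d)\lor(c\land e)$ are always interchangeable.
\end{remark}

\section{A Duality Result for Arbitrary Relations}\label{S:dual}

An \emph{ideal} of $\A$ is a nonempty down-set closed under $\lor$. A \emph{prime filter} is a nonempty up-set that is closed under $\land$ and whose complement is an ideal. Example~\ref{ex} shows that an outcome cannot always be identified with the prime filter of descriptions it satisfies. We therefore record a second piece of information: the descriptions whose guarantee it fails to meet.

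Call a prime filter $F$ and an ideal $J$ \emph{compatible} if $a\ns b$ for all $a\in F$ and $b\in J$. Let $X^\circ$ be the set of pairs $(F,J)$ in which $J$ is maximal among the ideals compatible with $F$. Define
\[
\sigma^\circ(a)=\{(F,J)\in X^\circ: a\in F\},\qquad
(F,J)\s^\circ(G,K)\iff G\cap J=\varnothing .
\]

For comparison, let $N=\{c:c\s\0\}$, and let $\Sigma$ be the set of prime filters disjoint from $N$. The dual relation of \cite{PP} is given on $\Sigma$ by
\[
F\s^{\rightarrow}G\iff\forall b\in G\ \ \exists a\in F:\ a\s b .
\]
Let $\s^{\leftrightarrows}$ be the relation on $\A$ obtained from $\s^\rightarrow$ by \eqref{rep}, using the map $a\mapsto\{F\in\Sigma:a\in F\}$.

\begin{theorem}\label{dual}
A relation $\s$ is cautious if and only if $\langle X^\circ,\sigma^\circ,\s^\circ\rangle$ represents it. For a cautious relation, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
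\item whenever $a\s b\lor c$, we can write $a=a_1\lor a_2$ with $a_1\s b$ and $a_2\s c$;
\item the map $(F,J)\mapsto F$ is injective on $X^\circ$;
\item $\s$ coincides with $\s^{\leftrightarrows}$.
\end{enumerate}
\end{theorem}

Condition (i) is a form of the Riesz decomposition property. It holds for every complete cautious relation satisfying \eqref{I}, with one of $a_1,a_2$ equal to $\0$. So the spectral duality of \cite[Theorem 4]{PP} extends from weak orders to all of row 8, and (i) marks its exact range.

\section{Proofs}\label{S:proofs}

\subsection{Preliminaries}

We use three standard results.
\begin{itemize}
\item \emph{The prime filter theorem} \cite{DP}. If $J$ is an ideal of $\A$ and $a\notin J$, then some prime filter contains $a$ and is disjoint from $J$.
\item \emph{Sperner's theorem} \cite{Sperner}. An antichain of subsets of a $k$-element set has at most $w(k)$ members.
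\item \emph{The \L o\'s--Tarski theorem} \cite{Hodges}. A first-order sentence preserved under substructures is equivalent to a universal sentence.
\end{itemize}

In a representation, call $y$ a \emph{successor} of $x$ if $x\s^*y$. A \emph{witness} for $(a,b)$ is an $x\in\sigma(a)$ with no successor in $\sigma(b)$, that is, with $y\rhd^*x$ for all $y\in\sigma(b)$. Formula \eqref{rep} says that $(a,b)$ has a witness exactly when $a\ns b$.

\begin{lemma}\label{nec}
If $\langle X,\sigma,\s^*\rangle$ represents $\s$, then $\s$ is cautious and avoids every pattern that $\s^*$ avoids.
\end{lemma}

\begin{proof}
Axioms~\ref{A1} and~\ref{A2} are immediate from \eqref{rep}. Axiom~\ref{A3} holds because $c\s\0$ forces $\sigma(c)=\varnothing$.

Let $a_1,\dots,a_k$ be a $\pi$-cycle, rotated so that $\pi_k=\pat P$. Let $x_1$ be a witness for $(a_1,a_k)$. Given $x_i\in\sigma(a_i)$ with $i<k$, choose $x_{i+1}\in\sigma(a_{i+1})$ to be a successor of $x_i$ if $\pi_i=\pat R$, and a witness for $(a_{i+1},a_i)$ if $\pi_i=\pat P$. Since $x_k\in\sigma(a_k)$, we have $x_k\rhd^*x_1$. So the $x_i$ form a $\pi$-cycle.
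\end{proof}

\subsection{Proof of Theorem \ref{dual}}

A relation with a representation is cautious by Lemma~\ref{nec}. Conversely, let $\s$ be cautious. By Zorn's lemma, every compatible pair $(F,J)$ \emph{extends} to some $(F,K)\in X^\circ$ with $K\supseteq J$. For $(F,J)\in X^\circ$, maximality and Axiom~\ref{A1} give
\begin{equation}\label{M}
d\notin J\quad\Longrightarrow\quad a\s b\lor d\ \text{ for some }a\in F,\ b\in J .
\end{equation}
By Axiom~\ref{A3} and compatibility, it follows that $N\subseteq J$. The map $\sigma^\circ$ is a homomorphism because first coordinates are prime filters.

Suppose $a\s d$ and $(F,J)\in\sigma^\circ(a)$. Then $d\notin J$, so some prime filter $G\ni d$ is disjoint from $J$. As $G\cap N=\varnothing$, the pair $(G,\{\0\})$ is compatible. It extends to a successor of $(F,J)$ in $\sigma^\circ(d)$.

Suppose $a\ns d$. By Axioms~\ref{A1} and~\ref{A2}, the set $\{c:c\s d\}$ is an ideal, so some prime filter $F\ni a$ is disjoint from it. Then $F$ is compatible with $\{b:b\sq d\}$. Extend this pair to $(F,J)\in X^\circ$. Since $d\in J$, this outcome has no successor in $\sigma^\circ(d)$. This proves the first assertion.

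(i)$\Rightarrow$(ii). Let $(F,J),(F,K)\in X^\circ$ and suppose $c\in K\setminus J$. By \eqref{M}, $a\s b\lor c$ for some $a\in F$ and $b\in J$. Decompose $a$ as in (i). One of $a_1,a_2$ lies in $F$, contradicting compatibility with $J$ or with $K$. So $K\subseteq J$, and by symmetry $K=J$.

(ii)$\Rightarrow$(iii). The image of $(F,J)\mapsto F$ consists of the prime filters compatible with $\{\0\}$, so it is $\Sigma$. Let $(F,J)\in X^\circ$. If no $a\in F$ satisfies $a\s b$, then $F$ is compatible with the ideal generated by $b$, and (ii) gives $b\in J$. Hence $J$ is exactly the set of such $b$. So $\s^\circ$ corresponds to $\s^\rightarrow$, and the first assertion gives (iii).

(iii)$\Rightarrow$(i). Let $a\s b\lor c$. The set $H=\{a_1\lor a_2:a_1\s b,\ a_2\s c\}$ is an ideal by distributivity and Axioms~\ref{A1} and~\ref{A2}, and it contains $N$. If $a\notin H$, some $F\in\Sigma$ contains $a$ and is disjoint from $H$. By (iii), $F\s^\rightarrow G$ for some prime filter $G\ni b\lor c$. As $G$ contains $b$ or $c$, some $a'\in F$ satisfies $a'\s b$ or $a'\s c$. Then $a'\in H$, a contradiction. \qed

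\subsection{Proof of Theorem \ref{main}}

\begin{lemma}\label{config}
If $\s$ is cautious and $\s^\circ$ has a $\pi$-cycle, then $\s$ has a $\pi$-configuration.
\end{lemma}

\begin{proof}
Let the cycle consist of the outcomes $(F_i,J_i)$. If $\pi_i=\pat P$, choose $a_i\in F_i\cap J_{i+1}$ and put $c_i=\0$. Treat the remaining indices by moving backwards from these. If $\pi_i=\pat R$ and $a_{i+1}\in F_{i+1}$ has been chosen, then $a_{i+1}\notin J_i$. So \eqref{M} gives $a_i\in F_i$ and $c_i\in J_i$ with $a_i\s c_i\lor a_{i+1}$.

Put $b_i=c_i\lor a_{i-1}$ if $\pi_{i-1}=\pat P$, and $b_i=c_i$ otherwise. Then $b_i\in J_i$, so $a_i\ns b_i$. The other two requirements hold by construction and Axiom~\ref{A1}.
\end{proof}

For rows 2 and 4 we use a smaller relation on $X^\circ$:
\[
(F,J)\s^t(G,K)\iff G\cap J=\varnothing\ \text{ and }\ J\subseteq K .
\]

\begin{lemma}\label{trans}
Let $\s$ be cautious and satisfy \eqref{T}.
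\begin{enumerate}
\item If $(F,J)\in X^\circ$, $b\in J$ and $c\s b$, then $c\in J$.
\item The relation $\s^t$ is transitive, and $\langle X^\circ,\sigma^\circ,\s^t\rangle$ represents $\s$.
\item If $\s$ is reflexive, then $(F,J)\s^t(G,K)$ if and only if $J\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise \eqref{M} gives $a\in F$ and $b'\in J$ with $a\s b'\lor c$. Then $a\s(b\lor b')\lor c$ and $c\s b\lor b'$. By \eqref{T}, $a\s b\lor b'$, contradicting compatibility.

(b) Transitivity follows directly from the definition. A witness for $\s^\circ$ remains a witness for the smaller relation $\s^t$. Now let $a\s d$ and $(F,J)\in\sigma^\circ(a)$. As before, take a prime filter $G\ni d$ disjoint from $J$. By (a), $(G,J)$ is compatible, and it extends to a $\s^t$-successor of $(F,J)$ in $\sigma^\circ(d)$.

(c) Reflexivity and compatibility give $G\cap K=\varnothing$.
\end{proof}

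\begin{proof}[Proof of Theorem \ref{main}]
\emph{Necessity.} Lemma~\ref{nec} gives everything except \eqref{T}, \eqref{Q} and \eqref{I}.

Let $\s^*$ be transitive, $a\s b\lor c$ and $c\s b$. Each $x\in\sigma(a)$ has a successor that either lies in $\sigma(b)$ or has a successor there. This gives \eqref{T}.

Let $\s^*$ be complete and quasi-transitive, and let $a\succ b\succ c$. Take witnesses $x$ for $(c,b)$ and $y$ for $(b,a)$. Each $z\in\sigma(a)$ satisfies $z\succ^*y\succ^*x$. So $x$ is a witness for $(c,a\lor b)$, which gives \eqref{Q}.

Let $\s^*$ be an interval order, and let $x$ and $x'$ be witnesses for $(c,a)$ and $(c,b)$. If $c\s a\lor b$, they have successors $y\in\sigma(b)$ and $y'\in\sigma(a)$, respectively. Then $y\succ^*x'\s^*y'\succ^*x\s^*y$ is a $\pat{PRPR}$-cycle. This gives \eqref{I}.

\emph{Sufficiency.} Row 1 follows from Theorem~\ref{dual}. Rows 2 and 4 follow from Lemma~\ref{trans}, since a cautious preorder satisfies \eqref{T}. In all other rows we use $\s^\circ$, so by Lemma~\ref{config} it suffices to exclude the relevant configurations.

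In any configuration, $\pi_i=\pat P$ implies $a_i\rhd a_{i+1}$, because $a_{i+1}\ns b_{i+1}$ and $a_i\sq b_{i+1}$. So a $\pat P^k$-configuration yields a $\pat P^k$-cycle in $\A$. This settles rows 3, 5 and 6, and gives completeness of $\s^\circ$ in rows 7--10.

In row 7, consider a $\pat{PPR}$-configuration. From $a_1\succ a_2$ and $a_2\sq b_3$ we get $a_1\succ b_3$. Also $b_3\succ a_3$. So \eqref{Q} gives $a_1\lor b_3\succ a_3$, contradicting $a_3\s b_3\lor a_1$.

In rows 8--10, $\s$ is complete and satisfies \eqref{I}. If $\pi_i=\pat R$, then $b_i\succ a_i$ and $a_i\s b_i\lor a_{i+1}$ force $a_i\s a_{i+1}$. So every $\pi$-configuration yields a $\pi$-cycle, and $\s^\circ$ avoids every pattern that $\s$ avoids. It remains to check that $\s$ avoids $\pat{PRPR}$ in row 8. Suppose $a\succ b\s c\succ d\s a$. By Axiom~\ref{A1}, both $a$ and $c$ are strictly preferred to $b\lor d$, so $a\lor c\succ b\lor d$ by \eqref{I}. But Axioms~\ref{A1} and~\ref{A2} give $b\lor d\s a\lor c$.
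\end{proof}

\subsection{Proof of Theorem \ref{patterns}}

\emph{Part (a).} Sufficiency follows from Theorem~\ref{dual} and Lemma~\ref{config}. For necessity, take a representation avoiding $\Pi$, and suppose there is a $\pi$-configuration with $\pi\in\Pi$. Rotate it so that $\pi_k=\pat P$. We construct a $\pi$-cycle of outcomes.

Call $x\in\sigma(a_i)$ \emph{$i$-good} if $\pi_i=\pat P$ or $x$ has a successor in $\sigma(a_{i+1})$. Every witness for $(a_i,b_i)$ is $i$-good. Let $x_1$ be a witness for $(a_1,b_1)$, and suppose that an $i$-good $x_i$ has been chosen, where $i<k$.

If $\pi_i=\pat P$, let $x_{i+1}$ be a witness for $(a_{i+1},b_{i+1})$. Then $x_i\rhd^*x_{i+1}$, since $a_i\sq b_{i+1}$.

If $\pi_i=\pat R$, take a successor $y\in\sigma(a_{i+1})$ of $x_i$. If $y$ is $(i+1)$-good, put $x_{i+1}=y$. Otherwise $\pi_{i+1}=\pat R$, and $y$ has a successor $v\in\sigma(b_{i+1})$. Take a witness $z$ for $(a_{i+1},b_{i+1})$ and a successor $z'\in\sigma(a_{i+2})$ of $z$. Then
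\[
v\rhd^*z\s^*z'\rhd^*y\s^*v .
\]
So $\pi$ has consecutive $\pat R$'s and $\pat{PRPR}\notin\Pi$. The hypothesis then gives $\pat{PPRR}\in\Pi$. Hence $x_i\s^*z$, since otherwise $v\rhd^*z\rhd^*x_i\s^*y\s^*v$. Put $x_{i+1}=z$.

Finally $x_k\in\sigma(a_k)\subseteq\sigma(b_1)$, so $x_k\rhd^*x_1$. This is a $\pi$-cycle, a contradiction.

\medskip
\emph{Part (b).} The patterns of length at most four with consecutive $\pat R$'s are $\pat{PPRR}$, $\pat{PRR}$ and $\pat{PRRR}$. If $\Pi$ contains neither of the last two, part (a) applies. Otherwise every relation avoiding $\Pi$ is a preorder.

In a preorder, $x\s y\rhd z$ implies $x\rhd z$, so $\pat R$-steps can be deleted from a cycle. By reflexivity they can also be inserted. Hence avoiding $\Pi$ means being a preorder that avoids $\pat P^k$ for every $k$ in a certain finite set. We claim that $\mathcal K(\Pi)$ consists of the cautious preorders that avoid these same patterns. Necessity is Lemma~\ref{nec}. For sufficiency use $\s^t$. By Lemma~\ref{trans}(c), a $\pat P^k$-cycle of outcomes $(F_i,J_i)$ provides elements $b_i\in J_{i+1}\setminus J_i$. Since $b_{i-1}\in J_i$, Lemma~\ref{trans}(a) gives $b_i\ns b_{i-1}$. So the $b_i$ form a $\pat P^k$-cycle in $\A$.

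\medskip
\emph{Part (c).} Fix $k\ge2$. Let $M$ be the poset with elements $x$ and $y_i,m_i,z_i$ for $0\le i\le k$, whose strict comparisons are exactly
\[
y_i<m_i<z_i,\qquad y_i<z_l\ \ (l\ne i-1),\qquad x<y_0,\qquad x<m_i,\qquad x<z_i .
\]
Put $Y=\{y_1,\dots,y_k\}$ and $Z=\{z_0,\dots,z_k\}$. Let $\A_k$ be the Boolean algebra of subsets of $M$ that contain $Y$ or are disjoint from it. We omit braces around singletons. Declare $a\ns b$ when some element of $a$ is strictly below every element of $b$.

\emph{Step 1: no representation of $\s$ avoids $\pat{PPPRR}$.} Suppose one does, and let $\xi$ be a witness for $(x,y_0)$. We prove by induction on $i$ that
\begin{equation}\label{H}
\text{every outcome $\eta'$ with a successor in $\sigma(z_i)$ satisfies }\eta'\rhd^*\xi .
\end{equation}
It suffices to find an outcome $\eta\rhd^*\xi$ with no successor in $\sigma(m_i)$. Indeed, let $\mu$ be a witness for $(m_i,z_i)$. If $\xi\s^*\eta'\s^*\zeta$ with $\zeta\in\sigma(z_i)$, then $\zeta\rhd^*\mu\rhd^*\eta\rhd^*\xi$ completes a $\pat{PPPRR}$-cycle.

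For $i=0$, let $\eta$ be a witness for $(y_0,m_0)$. For $i\ge1$, let $b_i=\{m_i\}\cup(Z\setminus\{z_{i-1}\})$. The element $y_i$ shows that $Y\ns b_i$; let $\eta$ be a witness for $(Y,b_i)$. We have $Y\s Z$, since no element of $Y$ is below all of $Z$. So $\eta$ has a successor in $\sigma(Z)$, which must lie in $\sigma(z_{i-1})$. The induction hypothesis gives $\eta\rhd^*\xi$. This proves \eqref{H}.

By \eqref{H} and $Y\s Z$, the outcome $\xi$ is a witness for $(x,Y)$. But $x\s Y$, since $x\not<y_k$. This is a contradiction.

\emph{Step 2: nearby relations have such representations.} For $1\le j<k$, form a poset $M_j$ from $M$ by deleting $y_j$ and adding $x<y_i$ for $1\le i<j$. Its four-element chains are $x<y_i<m_i<z_i$ for $0\le i<j$. The elements not strictly above $x$ are $x$ itself and the $y_l$ with $l>j$, and each of them is below every $z_i$ with $i<j$. So the relation $u\not<v$ on $M_j$ avoids $\pat{PPPRR}$, as well as $\pat P$, $\pat{PP}$ and $\pat{PPR}$. With $\sigma_j(a)=a\setminus\{y_j\}$, it generates a relation $\s_j$ such that $(\A_k,\s_j)\in\mathcal K(\Pi)$.

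Let $u\ne y_j$ and $b\in\A_k$. Then $u$ is strictly below all of $b$ in $M$ if and only if it is strictly below all of $\sigma_j(b)$ in $M_j$. Indeed, if $Y\subseteq b$, both statements fail because $y_k$ is minimal in both posets. If $Y\cap b=\varnothing$, no relevant comparison has changed. Therefore $\s$ and $\s_j$ can disagree on $(a,b)$ only if $y_j$ is the only element of $Y$ below all of $b$. For a given $(a,b)$, this happens for at most one $j$.

\emph{Step 3.} The class $\mathcal K(\Pi)$ is closed under substructures, since $\sigma$ can be restricted. If it had a finite axiomatization, then by the \L o\'s--Tarski theorem it would be defined by one universal sentence $\varphi$. Let the symbol $\s$ occur $r$ times in $\varphi$, and take $k=r+2$. For any assignment of the variables in $\A_k$, Step 2 provides a $j$ such that $\s_j$ agrees with $\s$ at all $r$ occurrences. As $\varphi$ holds for every $\s_j$, it holds for $\s$. This contradicts Step 1. \qed

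\subsection{Proof of Theorem \ref{minimal} and Remark \ref{nondist}}

Interchangeability is an equivalence relation. If a lattice congruence $\theta$ is contained in it, then $[a]\s[b]\Leftrightarrow a\s b$ defines a relation on $\A/\theta$. This relation inherits the axioms and the conditions in the table, since each is expressed by comparisons between lattice terms. (Axiom~\ref{A1} can be written as $a\s b\Rightarrow a\land c\s b\lor d$.) A representation on $\A/\theta$, composed with the quotient map, is a representation on $\A$.

Let $\theta$ be the transitive closure of the union of all congruences contained in interchangeability. It is the largest such congruence. Apply Theorem~\ref{main} to $\A/\theta$ to obtain a representation in the required class with $\theta\subseteq\ker\sigma$. For any other representation, \eqref{rep} shows that descriptions with the same image under $\hat\sigma$ are interchangeable. So $\ker\hat\sigma\subseteq\theta\subseteq\ker\sigma$, and $h(\hat\sigma(a))=\sigma(a)$ defines the required homomorphism. Two minimal representations have the same kernel, and hence isomorphic images. This proves Theorem~\ref{minimal}.

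The axiom in Remark~\ref{nondist} is necessary because $2^X$ is distributive. Conversely, let $\delta$ be the equivalence relation generated by the pairs named in that axiom. Joining both members of such a pair with $g$ gives another such pair. Meeting them with $g$ gives two elements, each of which is $\delta$-equivalent, in two steps, to
\[
(g\land f)\lor(g\land c\land d)\lor(g\land c\land e).
\]
So $\delta$ is a congruence, and $\A/\delta$ is distributive. The axiom gives $\delta\subseteq\theta$. Hence $\A/\theta$ is distributive, and the preceding argument applies. \qed

\subsection{Proof of Theorem \ref{size}}

In a finite distributive lattice, all ideals are principal, and the prime filters are the principal filters of join-irreducible elements. So $X^\circ$ consists of the pairs $(p,b)$ with $p$ join-irreducible and $b$ maximal subject to $p\ns b$. In these terms, $(p,b)\in\sigma^\circ(a)$ means $p\sq a$, and $(p,b)\s^\circ(q,c)$ means $q\not\sq b$.

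\begin{proof}[Proof of part (a)]
Take any representation. For an outcome $x$, let $t(x)$ be the least $a$ with $x\in\sigma(a)$, and let $u(x)$ be the greatest $b$ such that $x$ has no successor in $\sigma(b)$. Then $t(x)\ns u(x)$. A witness $x$ for a critical pair $(p,b)$ has $t(x)\sq p$ and $b\sq u(x)$, so criticality forces $(t(x),u(x))=(p,b)$. If $q$ is minimal subject to $q\not\sq b$, then $x$ has a successor $y\in\sigma(q)$. As $y\notin\sigma(b)$, minimality gives $t(y)=q$. So there are at least $|E|+|E'|$ outcomes.

By Axioms~\ref{A1} and~\ref{A2}, the first coordinate of a critical pair is join-irreducible, so $E\subseteq X^\circ$. Each $q\in E'$ is join-irreducible by minimality. It lies outside $N$, because every member of $N$ is below the second coordinate of every element of $X^\circ$. So $q$ is the first coordinate of some element of $X^\circ$. Form $X$ by adding to $E$ one such element for each $q\in E'$. We show that the restriction of $\langle X^\circ,\sigma^\circ,\s^\circ\rangle$ to $X$ is a representation.

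If $a\ns d$, shrink the first coordinate and enlarge the second for as long as the comparison keeps failing. This yields a critical pair $(p,b)$ with $p\sq a$ and $d\sq b$, which is a witness for $(a,d)$. Applied to any $(p,b)\in X^\circ$, this procedure leaves $b$ unchanged, by maximality. So $b$ is the second coordinate of a critical pair.

Now let $a\s d$, and let $(p,b)\in X$ with $p\sq a$. Then $d\not\sq b$. Choose $q\sq d$ minimal subject to $q\not\sq b$. By construction $X$ contains some $(q,c)$, and this is the required successor.

Avoidance of a pattern passes to subsets, so all rows other than 2 and 4 are covered. In row 4, Lemma~\ref{trans}(a) gives $q\ns b$, so we may choose $c\sqsupseteq b$ maximal subject to $q\ns c$. Every $q'\sqsubset q$ satisfies $q'\sq b\sq c$, and hence $q'\s c$. So $(q,c)$ is critical, and $(p,b)\s^t(q,c)$. Thus the restriction of $\s^t$ also gives a representation.

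Finally, if $\A$ is Boolean, its join-irreducible elements are atoms. Then $E=X^\circ$ and $E'=\varnothing$, so Lemma~\ref{trans} covers row 2.
\end{proof}

For part (b), note that $w(k+1)/w(k)$ equals $2$ for odd $k$ and $(2k+2)/(k+2)$ for even $k$. In particular it lies in $[3/2,2]$ for $k\ge1$. Hence $w$ is nondecreasing, and it is convex because
\[
w(k+1)-w(k)\ge w(k)/2\ge w(k)-w(k-1)\qquad(k\ge1).
\]

Row 7 requires an inequality for posets. For a finite poset $S$, let $W(S)$ be the largest size of a family of up-sets of $S$ none of which contains another. Put $D_p=\{q\in S:q>p\}$ and $\Phi(S)=\sum_{p\in S}W(D_p)$.

\begin{lemma}\label{poset}
Let $n\ge2$ and $f(n)=2w(n-2)+2\lfloor(n-1)/2\rfloor$. Then $f(n)$ is the maximum of $g(m)=m+(n-m)w(m)$ over $0\le m<n$, and $\Phi(S)\le f(n)$ for every poset $S$ with $n$ elements.
\end{lemma}

\begin{proof}
We have $g(0)=g(1)$. For $1\le m\le n-3$, the bound $w(m+1)\ge\frac32w(m)$ gives $g(m+1)\ge g(m)$. The difference $g(n-1)-g(n-2)=1+w(n-1)-2w(n-2)$ equals $1$ for odd $n$ and is at most $0$ for even $n$. The first assertion follows.

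Next we check that
\begin{equation}\label{inc}
f(n)-f(n-1)\ge w(n-3)+w(n-4)\qquad(n\ge4).
\end{equation}
For even $n$ the left side is $2w(n-3)$. For odd $n$, put $k=n-3$. The two sides are then $\frac{2k}{k+2}w(k)+2$ and $\frac32w(k)$. The inequality is clear for $k\ge6$, and it reads $4\ge3$ for $k=2$ and $10\ge9$ for $k=4$.

For any finite poset $U$, Sperner's theorem gives $W(U)\le w(|U|)$, and clearly $W(V)\le W(U)$ for each up-set $V$ of $U$. If $j\in U$ has $d$ elements strictly above it, then separating the up-sets that omit $j$ from those that contain it gives
\begin{equation}\label{split}
W(U)\le W(U\setminus\{j\})+w(|U|-1-d).
\end{equation}

We now use induction on $n$. Let $U$ be the set of non-minimal elements of $S$, and let $m=|U|$. Each $D_p$ is an up-set of $U$. If $U$ is an antichain, then $\Phi(S)\le g(m)\le f(n)$. This covers $n\le3$, except for the three-element chain, where $\Phi=3<f(3)$. So suppose that $n\ge4$ and $U$ is not an antichain. Choose $j$ minimal in $U$ with $d=|D_j|\ge1$.

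If $m\le n-2$, delete a minimal element of $S$. By \eqref{split}, this lowers $\Phi$ by at most
\[
W(U)\le w(m-1)+w(m-2)\le w(n-3)+w(n-4).
\]
The induction hypothesis and \eqref{inc} finish this case.

If $m=n-1$, then $S$ has a least element $i$, and $i$ is the only element below $j$. Suppose first that $d\le n-3$. By \eqref{split}, deleting $j$ lowers $\Phi$ by at most $w(d)+w(n-2-d)$. Both arguments are at most $n-3$. One of them is at most $n-4$ unless $n=4$, and in that case we use $w(1)=w(0)$. So \eqref{inc} applies again.

Finally suppose that $m=n-1$ and $d=n-2$. The only up-set of $U$ containing $j$ is $U$ itself, so $W(U)=W(D_j)$. Making $i$ and $j$ incomparable therefore leaves $\Phi$ unchanged. It produces a poset with $m=n-2$, which has already been treated.
\end{proof}

\begin{proof}[Proof of part (b)]
\emph{Upper bounds.} It suffices to bound $|X^\circ|$. Let $S$ be the set of join-irreducible elements, and identify each description with the set of members of $S$ below it. For $p\in S$, the descriptions $b$ with $(p,b)\in X^\circ$ form an antichain $\mathcal B_p$ of subsets of $D_p=\{q\in S:q\rhd p\}$. Hence
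\[
|X^\circ|=\sum_p|\mathcal B_p|\le\sum_pw(|D_p|).
\]
This gives rows 1 and 2. It also gives rows 3 and 4, where $p\notin D_p$. In rows 8--10, $|\mathcal B_p|\le1$ by Theorem~\ref{dual}.

In rows 5 and 6, the relation $\rhd$ is asymmetric. Counting unordered pairs shows that any $k$ of the numbers $|D_p|$ sum to at most $(n-1)+\dots+(n-k)$. Applying this to those that exceed $t$ gives
\[
\sum_p(|D_p|-t)^+\le\sum_{d=0}^{n-1}(d-t)^+\qquad(t\ge1).
\]
By convexity, $w(d)$ is $1$ plus a nonnegative combination of the functions $(d-t)^+$ with $t\ge1$. So $\sum_pw(|D_p|)\le\sum_{d<n}w(d)$.

In row 7, \eqref{Q} and Axiom~\ref{A1} make $\succ$ a strict partial order on $S$. Let $b\in\mathcal B_p$, $q\sq b$ and $r\succ q$. Then $r\succ b\succ p$, so $r\lor b\succ p$, and maximality gives $r\sq b$. Thus $\mathcal B_p$ consists of up-sets of $D_p$ for this order, and Lemma~\ref{poset} gives $|X^\circ|\le f(n)$.

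\emph{Sharpness.} Let $\A=2^S$ with $S=\{0,\dots,n-1\}$. Given sets $C_p\subseteq S$, define
\[
a\ns b\iff\text{for some }p\in a,\ \ b\subseteq C_p\ \text{ and }\ |b|\le\lfloor|C_p|/2\rfloor .
\]
Axioms~\ref{A1} and~\ref{A2} are clear, and Axiom~\ref{A3} holds because $N=\{\varnothing\}$. There are $\sum_pw(|C_p|)$ critical pairs. By part (a), the following choices attain the bounds.
\begin{itemize}
\item Rows 1 and 2: $C_p=S$. If $c\s b$, then $c=\varnothing$ or $|b|>n/2$. In either case \eqref{T} holds.
\item Rows 3 and 4: $C_p=S\setminus\{p\}$. Then $a\s b$ if and only if $a\subseteq b$ or $|b|>(n-1)/2$. This is a preorder.
\item Rows 5 and 6: $C_p=\{0,\dots,p-1\}$. Then $b\rhd a$ implies $\max b<\max a$, where $\max\varnothing=-1$. So $\s$ avoids every $\pat P^k$.
\item Row 7: choose $U\subseteq S$ with $g(|U|)=f(n)$. Put $C_p=\varnothing$ for $p\in U$, and $C_p=U$ otherwise. If $b\rhd a$, then either $b=\varnothing\ne a$, or $b\subseteq U$ and $a\not\subseteq U$. So $\s$ is complete, and $a\succ b\succ c$ forces $a=\varnothing$, which gives \eqref{Q}.
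\item Rows 8--10: $C_p=\varnothing$. This is the weak order that puts $\varnothing$ above a single indifference class.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

Define $V\s U$ to mean that $U\gg V$ or $V=\varnothing$. Orderliness gives Axiom~\ref{A1}. If $U\gg V$ and $U\gg V'$, then $U\cup V'\gg V$ and $U\cup V\gg V'$, so $U\gg V\cup V'$. This gives Axiom~\ref{A2}. If $U\cup C\gg V$ and $U\gg C$, then also $U\cup V\gg C$, so $U\gg C\cup V$ and hence $U\gg V$. This gives \eqref{T}, and with it Axiom~\ref{A3}. By orderliness and irreflexivity, $\varnothing\gg V$ never holds. So $U\gg V$ if and only if $U\ne\varnothing$ and $V\s U$.

Every $(p,b)\in X^\circ$ has $p\subseteq b$. Otherwise maximality gives $b\cup p\gg p$, and the qualitative property with $V=V'=p$ gives $b\gg p$, a contradiction. Hence the transitive relation $\s^t$ is irreflexive. Each atom $p$ is the first coordinate of at least one outcome, since $p\ns\varnothing$, and of at most $w(n-1)$ outcomes, by Sperner's theorem. Choose a map $\psi:\Omega\to X^\circ$ that sends each atom $p$ onto $\sigma^\circ(p)$, and put $u>v$ when $\psi(v)\s^t\psi(u)$. By Lemma~\ref{trans}, this order has the required property.

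For sharpness, fix an atom $p$. Let $U\gg V$ if $V=\varnothing\ne U$, or if $V=p$ and $U$ contains more than $(n-1)/2$ atoms other than $p$. This relation is irreflexive and orderly. It is qualitative because adding $p$ to $U$ does not change the number of other atoms in $U$. There are $w(n-1)$ critical pairs with first coordinate $p$. By the proof of Theorem~\ref{size}(a), their witnesses in any representation on $\Omega$ are distinct elements of $p$. \qed

\begin{thebibliography}{99}\small

\bibitem{Chang} X. Chang. Dynamic preference logic of preference lifting. arXiv:2611.26643, 2026.

\bibitem{DKS} V. Danilov, G. Koshevoy and E. Savaglio. Hyper-relations, choice functions, and orderings of opportunity sets. \emph{Social Choice and Welfare} 45, 2015.

\bibitem{DP} B. A. Davey and H. A. Priestley. \emph{Introduction to Lattices and Order}. Second edition, Cambridge University Press, 2002.

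\bibitem{EJ} P. H. Edelman and R. E. Jamison. The theory of convex geometries. \emph{Geometriae Dedicata} 19, 1985.

\bibitem{Halpern} J. Y. Halpern. Defining relative likelihood in partially-ordered preferential structures. \emph{Journal of Artificial Intelligence Research} 7, 1997.

\bibitem{HE} H. Hamze Bajgiran and F. Echenique. Closure operators: complexity and applications to classification and decision-making. \emph{Proceedings of EC '22}, 2022. Full version: arXiv:2202.05339.

\bibitem{Hodges} W. Hodges. \emph{Model Theory}. Cambridge University Press, 1993.

\bibitem{KK} P. Kozicki and A. Kavvos. Relational dualities and bisimulation. arXiv:2605.06533, 2026.

\bibitem{KLM} S. Kraus, D. Lehmann and M. Magidor. Nonmonotonic reasoning, preferential models and cumulative logics. \emph{Artificial Intelligence} 44, 1990.

\bibitem{Kreps} D. M. Kreps. A representation theorem for ``preference for flexibility''. \emph{Econometrica} 47, 1979.

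\bibitem{Lewis} D. Lewis. \emph{Counterfactuals}. Harvard University Press, 1973.

\bibitem{NP} K. Nehring and C. Puppe. On the multi-preference approach to evaluating opportunities. \emph{Social Choice and Welfare} 16, 1999.

\bibitem{PP} E. Piermont and M. Pivato. Coarse descriptions and cautious preferences. arXiv:2409.06054, 2024.

\bibitem{Sperner} E. Sperner. Ein Satz \"uber Untermengen einer endlichen Menge. \emph{Mathematische Zeitschrift} 27, 1928.

\bibitem{Urq} A. Urquhart. A topological representation theory for lattices. \emph{Algebra Universalis} 8, 1978.

\end{thebibliography}

\end{document}
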